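# On the convergence from discrete to continuous time in a stochastic control problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discounted optimal control of a nondegenerate diffusion in $\mathbb R^d$. Let $V$ be the value when the action may be changed at any time, and $V^h$ the value when it may be changed only at multiples of $h$. For finitely many actions, which may affect both drift and volatility, we show that $V-V^h$ is asymptotic to $h/4$ times the expected discounted local time at zero of the gap between the two best actions. Each switching surface moves by $0.5826\ldots\sqrt h$ times the jump in the volatility normal to it. The smoothness that these results require is proved when $d=1$, and more generally when the action changes the covariance by a scalar factor. When the volatility is not controlled, we also find the rate coefficient for an arbitrary compact action set.

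## 1. Introduction

In continuous time stochastic control the action can be revised at every instant. A real controller, like a numerical scheme, acts at the points of a time grid and holds the action in between. Since the continuous time problem is usually the easier one to analyze, one would like to recover the discrete time solution from it by an explicit correction.

Dupuis and Wang [7] did this for the optimal stopping of a one-dimensional diffusion. They showed that a grid of spacing $h$ changes the value by a multiple of $h$ and the exercise boundary by a multiple of $\sqrt h$, and they identified both multiples. Here we obtain the corresponding results for controlled diffusions in any dimension.

*Continuous time control.* A control is a progressively measurable process $\alpha_t$ with values in an action set $A$. The state and the reward are
$$dX_t=b^{\alpha_t}(X_t)\,dt+\sigma^{\alpha_t}(X_t)\,dB_t,\quad X_0=x,\qquad J(x,\alpha_\cdot)=E\int_0^\infty e^{-rt}f^{\alpha_t}(X_t)\,dt,$$
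where $r>0$. Let $V=\sup J$, $a^\alpha=\sigma^\alpha(\sigma^\alpha)^T$ and $\mathcal L^\alpha=\frac12a^\alpha:D^2+b^\alpha\cdot D$. The *regret* of the action $\alpha$ is
$$\mu^\alpha=rV-\mathcal L^\alpha V-f^\alpha,$$
and the dynamic programming equation is $\min_\alpha\mu^\alpha=0$. When $A$ is finite, the second smallest of the regrets is called the *action gap* [8]. It vanishes on the surfaces across which the optimal action switches.

*Discrete time control.* An *$h$-step control* is one that is constant on each interval $[kh,(k+1)h)$. Let $V^h$ be the supremum of $J$ over such controls.

We ask two questions.

- At what rate, and with what coefficient, does $V^h$ approach $V$?
- How must the optimal policy be corrected?

For finite $A$ the answer to the first is
$$V(x)-V^h(x)=\frac h4\,E\int_0^\infty e^{-rt}\,d\ell_t+o(h),\tag{1.1}$$
where $\ell_t$ is the local time term that reflects the action gap at zero along the optimal trajectory. The answer to the second is to move each switching surface toward the side with the larger normal volatility. The distance is $0.5826\ldots\sqrt h$ times the difference of the two normal volatilities.

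Corrections of order $\sqrt h$ to a stopping boundary go back to Chernoff [6]; see also [5, 10, 19, 23]. For controlled diffusions the general results are inequalities. For degenerate problems with Lipschitz data, Krylov [17] proved $V-V^h=O(h^{1/6})$, and Jakobsen, Picarelli and Reisinger [12] improved this to $O(h^{1/4})$; see also [2]. The bound $O(h)$ is proved in [12] under a smoothness assumption on $V^h$. As noted there, $V^h$ is only Lipschitz in bang-bang problems.

When the optimal feedback is smooth, a coefficient can be found by Taylor expansion, as in the portfolio problem of Rogers [22]. That calculation fails when the optimal action jumps, because the loss is then incurred in a layer of width $\sqrt h$. In this layer the state resembles an oscillating random walk [4, 13], to which Wiener–Hopf methods apply. Our main tool is an exact identity for the cost of *every* policy in the layer. It extends Hoeffding's covariance formula [11].

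For finite $A$ we assume that the optimal control is essentially unique and that ties among three actions are transversal. We also need some smoothness of the switching surfaces. This is proved when $d=1$, when the volatility is uncontrolled, and more generally when $a^\alpha$ is a scalar multiple of a fixed matrix field. For general controlled covariances it remains an assumption. We do not treat ties along a hypersurface among three or more actions with different volatilities.

Section 2 gives the assumptions, and Section 3 introduces the layer and its two constants. Section 4 states the theorems, works an example, and reduces the main theorem to two propositions. The remaining proofs are in Section 5, except for two lemmas that are proved in the Appendix.

## 2. Notation, assumptions and background

Throughout, $x$ is the fixed initial state, $z$ is a generic point of $\mathbb R^d$, $h\le1$ and $t_k=kh$. We write $y_+$ and $y_-$ for the positive and negative parts of $y$. Positive constants $C$ and $\kappa$ never depend on $h$ or on the control. Controls may be defined on any filtered probability space carrying a Brownian motion.

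The spaces $\mathbb L^p$ and $\mathbb W^{k,p}$ consist of the functions whose $L^p$ or $W^{k,p}$ norms over unit balls are bounded. If $p>d$, a function in $\mathbb W^{2,p}$ has a bounded, Hölder continuous gradient.

**Condition 2.1.** $A$ is a compact metric space. The functions $b^\alpha,\sigma^\alpha,f^\alpha$ and their $z$-derivatives up to order two are bounded and jointly continuous in $(\alpha,z)$. The matrices $\sigma^\alpha$ are $d\times d$, and $a^\alpha\ge\kappa I$.

Under this condition $V\in C_b^2$ and $\min_\alpha\mu^\alpha=0$ [9, 16]. By Itô's formula,
$$V(x)-J(x,\alpha_\cdot)=E\int_0^\infty e^{-rt}\mu^{\alpha_t}(X_t)\,dt.\tag{2.1}$$
We call this quantity the *loss* of the control.

We use three facts from [15, Chapter 2]. Every Borel feedback gives a weak solution, so an optimal control exists. Itô's formula holds for functions in $\mathbb W^{2,p}$ with $p>d$. Finally, for $p>d$ and every control,
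$$E\int_0^\infty e^{-rt}|\psi(X_t)|\,dt\le C\sum_{j\in\mathbb Z^d}e^{-\kappa|j-x|}\,\|\psi\|_{L^p(j+[0,1]^d)}.\tag{2.2}$$
This is Krylov's estimate, applied from the entrance time to each cube.

Let $A$ be finite for the rest of this section. By (2.2), each control has occupation densities $m^\alpha\in L^{p'}$, where $p'=p/(p-1)$. They are defined by
$$\int\psi\,m^\alpha dz=E\int_0^\infty e^{-rt}\psi(X_t)1_{\{\alpha_t=\alpha\}}dt.$$

For $u\in\mathbb W^{2,p}$ let $L^y_t$ be the local time of $u(X)$ at $y$, normalized as a density with respect to $d\langle u(X)\rangle$ [21]. Define a measure on $\mathbb R^d$ by
$$\lambda_u^y(F)=E\int_0^\infty e^{-rt}1_F(X_t)\,dL_t^y.$$
It is carried by $\{u=y\}$. Tanaka's formula gives, for $\phi\in C_b^2$,
$$\int\phi\,d\lambda^y_u=-\phi(x)|u(x)-y|+\sum_\alpha\int\Big[|u-y|(r-\mathcal L^\alpha)\phi-\operatorname{sgn}(u-y)\big(\phi\,\mathcal L^\alpha u+D\phi\cdot a^\alpha Du\big)\Big]m^\alpha dz.\tag{2.3}$$
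The value of $\operatorname{sgn}(0)$ is immaterial, because $Du$ and $D^2u$ vanish a.e. on each level set of $u$.

**Condition 2.2.** $A$ is finite, and the following hold for some $p>d$.

1. There are $q^\alpha\in\mathbb W^{2,p}$ and continuous functions $\theta^\alpha$, bounded above and away from zero, such that
$$\mu^\alpha=\theta^\alpha(H-q^\alpha),\qquad H=\max_\beta q^\beta.$$
2. (Smooth fit.) Where $q^\alpha=q^\beta=H$, the function $u=q^\alpha-q^\beta$ satisfies $\theta^\beta\,Du\cdot a^\alpha Du=\theta^\alpha\,Du\cdot a^\beta Du$.
3. Where $q^\alpha=q^\beta=q^\gamma=H$ for three distinct actions, $D(q^\alpha-q^\beta)$ and $D(q^\alpha-q^\gamma)$ are linearly independent.
4. There is only one family of nonnegative $m^\alpha\in L^{p'}$ such that $m^\alpha=0$ a.e. on $\{\mu^\alpha>0\}$ and
$$\sum_\alpha\int(r-\mathcal L^\alpha)\phi\;m^\alpha dz=\phi(x)\qquad\text{for all }\phi\in C_c^\infty.\tag{2.4}$$

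The family in part 4 consists of the occupation densities $m_*^\alpha$ of an optimal control. If a sequence of controls has loss tending to zero, then its occupation densities satisfy
$$\int\psi\,m_n^\alpha\,dz\to\int\psi\,m_*^\alpha\,dz\qquad\text{for all }\psi\in\mathbb L^p.\tag{2.5}$$
Indeed, (2.2) gives weak compactness in $L^{p'}$ and uniformly small tails. Every limit satisfies (2.4), and by (2.1) it vanishes where $\mu^\alpha>0$.

For each unordered pair $e$ of distinct actions, label its members $+$ and $-$, and put
$$u_e=q^+-q^-,\qquad s_e^\pm=Du_e\cdot a^\pm Du_e,\qquad O_e=\Big\{\min(q^+,q^-)>\max_{\gamma\notin e}q^\gamma,\ Du_e\ne0\Big\}.$$
The open sets $O_e$ are disjoint, and $\Sigma_e=O_e\cap\{u_e=0\}$ is a $C^1$ switching surface. Let $\lambda_e$ be the measure $\lambda^0_{u_e}$ for the optimal control. Define a finite measure $\ell$ on $\bigcup_e\Sigma_e$ by
$$d\ell=\tfrac12(\theta^++\theta^-)\,d\lambda_e\qquad\text{on }\Sigma_e.\tag{2.6}$$

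**Remark 2.1.** *Suppose that $a^\alpha=\theta^\alpha a$ for scalar functions $\theta^\alpha$, as is always the case if $d=1$. Then parts 1 and 2 of Condition 2.2 hold. Part 4 holds if the optimal action is unique for almost every $z$.*

To see this, take $a$ to be one of the $a^\alpha$, so that $\theta^\alpha\in C^2_b$, and put
$$q^\alpha=(b^\alpha\cdot DV+f^\alpha-rV)/\theta^\alpha.$$
The dynamic programming equation becomes $-\frac12a:D^2V=H$, and hence $\mu^\alpha=\theta^\alpha(H-q^\alpha)$. Since $H$ is Lipschitz, $V\in\mathbb W^{3,p}$ for every $p<\infty$ [9, Theorem 9.19]. This gives part 1, and part 2 is immediate.

Let $\alpha^*(z)$ be the optimal action. Division by $\theta^{\alpha^*}$ turns the equation $(r-\mathcal L^{\alpha^*})\phi=\psi$ into one with uniformly continuous leading coefficients. It is therefore solvable in $W^{2,p}$ for every $\psi\in L^p$ [18, Chapter 11]. By density (2.4) applies to this $\phi$, and so determines $\sum_\alpha m^\alpha$. This proves part 4.

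In particular, for two actions in this class, Condition 2.2 holds as soon as the set where the actions tie has measure zero.

**Remark 2.2.** For general covariances, parts 1 and 2 express regularity of the switching surfaces. Suppose that there are two actions, that they tie on a compact smooth hypersurface with normal $n$, and that $V$ is $C^4$ up to it from each side. Choose $\theta^\pm\in C_b^2$, bounded away from zero and equal to $n\cdot a^\pm n$ on the surface.

Because $V\in C^2$, the jump of $D^3V$ is a multiple of $n\otimes n\otimes n$. It follows that $u=\mu^-/\theta^--\mu^+/\theta^+$ is $C^1$ across the surface, and parts 1 and 2 hold with $q^+=u$, $q^-=0$. As in Remark 2.1, part 4 follows from the solvability of a linear equation; see [14] for equations of this type.

**Remark 2.3.** Near $\Sigma_e$ the action gap equals $\theta^-(u_e)_++\theta^+(u_e)_-$. When $\theta^\pm\in C^2$, Tanaka's formula shows that its reflecting term is $d\ell_t=\frac12(\theta^++\theta^-)\,dL^0_t$. Thus the expectation in (1.1) is $\ell(\mathbb R^d)$.

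## 3. Two universal constants

For $s>0$ let $k_s$ be the density of a one-dimensional Brownian motion at a time uniformly distributed on $[0,s]$. It is even, positive and continuous. It has variance $s/2$ and Fourier transform
$$\hat k_s(\xi)=\frac{1-e^{-s\xi^2/2}}{s\xi^2/2}.$$

Fix $s^+,s^->0$ and write $k^\pm=k_{s^\pm}$. A *layer* is a pair of nonnegative Radon measures $\pi=(\pi^+,\pi^-)$ on $\mathbb R$ such that
$$k^+*\pi^++k^-*\pi^-=1.\tag{3.1}$$
One should think of $\pi^\pm$ as recording where the actions $\pm$ are chosen, and of $k^\pm*\pi^\pm$ as recording where they are in force. The action $+$ is the better one on $\{y>0\}$, so we define the cost of a layer by
$$\mathcal C(\pi)=\int\big[y_-\,(k^+*\pi^+)(y)+y_+\,(k^-*\pi^-)(y)\big]\,dy.$$
A layer has *threshold* $c$ if $\pi^+$ is supported in $[c,\infty)$ and $\pi^-$ is supported in $(-\infty,c]$.

The two constants are $1/4$ and
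$$\Gamma=-\frac1\pi\int_0^\infty\frac{\log\hat k_1(\xi)}{\xi^2}\,d\xi=0.5826\ldots.$$
The following lemma is proved in the Appendix.

**Lemma 3.1.** *Let $c_*=\Gamma(\sqrt{s^+}-\sqrt{s^-})$.*

1. *The measures of a layer have bounded densities.*
2. *A layer with threshold $c$ has cost $\frac18(s^++s^-)+\frac12(c-c_*)^2$.*
3. *Every layer has cost at least $\frac18(s^++s^-)$, with equality only if it has threshold $c_*$.*

**Remark 3.1.** The numbers $\Gamma$ and $1/4$ are the mean and variance of the limiting overshoot of a standard Gaussian random walk [23]. The first two moments of this overshoot are the constants denoted by $\Gamma$ and $\Theta$ in [7]. The values $0.582$ and $0.589$ simulated there agree with $\Theta=\Gamma^2+1/4$. We do not use these facts.

## 4. The approximation theorems

On $O_e$ put $c_{*,e}=\Gamma\big(\sqrt{s_e^+}-\sqrt{s_e^-}\big)$. Our main result is the following.

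**Theorem 4.1.** *Assume Conditions 2.1 and 2.2, and define $\ell$ by (2.6).*

1. *As $h\to0$,*
$$V(x)-V^h(x)=\frac h4\,\ell(\mathbb R^d)+o(h).$$
2. *On $O_e$ let $\hat\alpha_h$ equal $+$ where $u_e>c_{*,e}\sqrt h$, and $-$ elsewhere. For any $h$-step controls with $J(x,\alpha_\cdot)\ge V^h(x)-o(h)$, and any compact $K\subset O_e$,*
$$h\sum_{k\ge0}e^{-rt_k}P\big(X_{t_k}\in K,\ \alpha_{t_k}\ne\hat\alpha_h(X_{t_k})\big)=o(\sqrt h).$$
3. *The $h$-step control that applies an optimal continuous time feedback at the grid times has loss*
$$\frac h4\sum_e\int_{\Sigma_e}\Big(1+\frac{4c_{*,e}^2}{s_e^++s_e^-}\Big)d\ell+o(h).$$

If $n=Du_e/|Du_e|$, the rule $\hat\alpha_h$ moves $\Sigma_e$ in the direction $n$ by
$$\Gamma\big(\sqrt{n\cdot a^+n}-\sqrt{n\cdot a^-n}\big)\sqrt h+o(\sqrt h).$$
Part 2 identifies this shift, because the state spends time of order $\sqrt h$ in a layer of that width. Part 3 gives the price of ignoring it.

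When the volatility is uncontrolled, the action set can be arbitrary and ties need not be transversal. In this case put $q^\alpha=b^\alpha\cdot DV+f^\alpha$ and $H=\max_\alpha q^\alpha$, so that $\mu^\alpha=H-q^\alpha$. As in Remark 2.1, $V\in\mathbb W^{3,p}$ for all $p<\infty$. Let $\alpha^*(z)$ be a Borel maximizer, and define
$$\Lambda_t=H(X_t)-H(x)-\int_0^t\Big[Dq^\alpha(X_s)\cdot dX_s+\tfrac12(a:D^2q^\alpha)(X_s)\,ds\Big]_{\alpha=\alpha^*(X_s)}.\tag{4.1}$$

**Theorem 4.2.** *Assume Condition 2.1. Suppose that $\sigma$ does not depend on the action and that the optimal action is unique for almost every $z$. Then $\Lambda$ is nondecreasing, and*
$$V(x)-V^h(x)=\frac h2\,E_*\int_0^\infty e^{-rt}\,d\Lambda_t+o(h),$$
*where $E_*$ refers to the optimal process.*

The process $\Lambda$ is the second order term in an Itô–Tanaka formula for the Hamiltonian. Theorem 4.2 covers both smooth and discontinuous feedbacks, and is proved in Section 5.3.

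**Example 4.1.** Let $d=1$, $A=\{+,-\}$, $b=0$ and $f^\pm=f$, with constant volatilities $\sigma_+>\sigma_->0$. Suppose that $rV-f$ has a single zero $x_*$, at which its slope is $\delta>0$. Then $u=(\sigma_-^{-2}-\sigma_+^{-2})(rV-f)$ and $\theta^\pm=\sigma_\pm^2$. The expected discounted local time of the optimal process at $x_*$ is
$$\sqrt{\frac2r}\,\frac{\sigma_+\sigma_-}{\sigma_++\sigma_-}\,e^{-\sqrt{2r}\,|x-x_*|/\sigma(x)},$$
where $\sigma(x)$ is the optimal volatility at $x$. Theorem 4.1 gives
$$V(x)-V^h(x)=\frac{\delta\,(\sigma_+^2+\sigma_-^2)(\sigma_+-\sigma_-)}{4\sqrt{2r}\,\sigma_+\sigma_-}\;e^{-\sqrt{2r}\,|x-x_*|/\sigma(x)}\,h+o(h),$$
and the corrected switching point is $x_*+\Gamma(\sigma_+-\sigma_-)\sqrt h$.

As $\sigma_-\to0$ the problem becomes one of optimal stopping. Formally $\delta\sim\sigma_-|f''(x_*)|/\sqrt{2r}$, and both formulas reduce to those of [7].

### 4.1. Overview of the proof

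*Main idea of the proof.* By (2.1), the loss of a good $h$-step control is incurred near the switching surfaces. We magnify the variable $u_e$ by $h^{-1/2}$. The local time of $u_e(X)$ is continuous in the level, uniformly over controls, so the magnified occupation measure becomes flat. This is the constraint (3.1). Every sequence of good controls therefore produces a layer at almost every point of $\Sigma_e$, and Lemma 3.1 evaluates its cost.

The first of the two resulting estimates is a lower bound.

**Proposition 4.3.** *Assume Conditions 2.1 and 2.2, and consider $h$-step controls with loss $O(h)$. Then*
$$\liminf_{h\to0}h^{-1}\big(V(x)-J(x,\alpha_\cdot)\big)\ge\tfrac14\ell(\mathbb R^d).$$
*If the loss is $\frac h4\ell(\mathbb R^d)+o(h)$, then the conclusion of part 2 of Theorem 4.1 holds.*

Given functions $c_e\in C_c(O_e)$, define the *shifted rule* as follows. At a grid time, if the state is in $\operatorname{supp}c_e$, choose $+$ when $u_e>c_e\sqrt h$ and $-$ otherwise. Outside these supports, choose an action with zero regret.

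**Proposition 4.4.** *Assume Conditions 2.1 and 2.2. The loss of the shifted rule is*
$$\frac h4\sum_e\int_{\Sigma_e}\Big(1+\frac{4(c_e-c_{*,e})^2}{s_e^++s_e^-}\Big)d\ell+o(h).$$

**Proof of Theorem 4.1.** Part 3 is Proposition 4.4 with $c_e=0$.

Next take $c_e=\chi_ec_{*,e}$, where $\chi_e\in C_c(O_e)$ and $0\le\chi_e\le1$. The integrand in Proposition 4.4 is then at most $1+4\Gamma^2$. Letting $\chi_e$ increase to $1$ on $O_e$, we obtain
$$\limsup_{h\to0}h^{-1}(V(x)-V^h(x))\le\tfrac14\ell(\mathbb R^d).$$
In particular, $h$-step controls that are optimal up to $o(h)$ have loss $O(h)$. Proposition 4.3 now gives part 1, and then part 2. □

## 5. Estimates in terms of local time

We assume Conditions 2.1 and 2.2 until Section 5.3. Since the coefficients are bounded,
$$P\Big(\sup_{t_k\le t\le t_{k+1}}|X_t-X_{t_k}|\ge R\sqrt h\ \Big|\ \mathcal F_{t_k}\Big)\le Ce^{-\kappa R^2}.\tag{5.1}$$
Call a step *long* if it covers a fixed positive distance. Its conditional probability is $O(e^{-\kappa/h})$. The quantities below are discounted sums over steps of terms bounded by a power of $1/h$, so long steps contribute $o(1)$ to all of them.

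**Lemma 5.1.** *Let $u\in\mathbb W^{2,p}$. The mass of $\lambda_u^y$ is bounded uniformly in $y$ and in the control. Along a sequence of controls with loss tending to zero, and for $y_n\to0$, the integrals $\int\phi\,d\lambda_u^{y_n}$ converge to the value of $\int\phi\,d\lambda_u^0$ for the optimal control. Here $\phi$ may be in $C_b^2$ or in $C_c$.*

**Proof.** For the bound, take $\phi=1$ in (2.3) and use (2.2). Only $|y|\le\|u\|_\infty$ need be considered.

Let $\phi\in C_b^2$. Replacing $y_n$ by $0$ changes the integrand in (2.3) by at most $C|y_n|+\Xi\,1_{\{0<|u|\le|y_n|\}}$ a.e., with $\Xi\in\mathbb L^p$. By (2.2), the effect tends to zero uniformly in the control. Now apply (2.5). The case $\phi\in C_c$ follows by approximation. □

Fix a pair $e$ and drop it from the notation. For an $h$-step control, define measures on $O\times\mathbb R$ by
$$\int F\,dM_h^\pm=\frac1{\sqrt h}\,E\int_0^\infty e^{-rt}1_{\{\alpha_t=\pm\}}\,s^\pm(X_t)\,F\Big(X_t,\frac{u(X_t)}{\sqrt h}\Big)dt,$$
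$$\int F\,d\Pi_h^\pm=\sqrt h\sum_ke^{-rt_k}E\Big[1_{\{\alpha_{t_k}=\pm\}}\,s^\pm(X_{t_k})\,F\Big(X_{t_k},\frac{u(X_{t_k})}{\sqrt h}\Big)\Big].$$

Let $\nu_h(dz)=h^{-1}\sum_\alpha\mu^\alpha m^\alpha\,dz$. Its total mass is the loss divided by $h$. On $O$ we have $\mu^+=\theta^+u_-$ and $\mu^-=\theta^-u_+$. Hence, for $\phi\in C_c(O)$,
$$\int\phi\,d\nu_h=\int\phi\,\frac{\theta^+}{s^+}\,y_-\,dM_h^++\int\phi\,\frac{\theta^-}{s^-}\,y_+\,dM_h^-+\frac1h\sum_{\gamma\notin e}\int\phi\,\mu^\gamma m^\gamma dz.\tag{5.2}$$
By smooth fit, $\theta^+/s^+$ and $\theta^-/s^-$ have a common value $\omega$ on $\Sigma$, and
$$\tfrac18\,\omega\,(s^++s^-)\,d\lambda=\tfrac14\,d\ell\qquad\text{on }\Sigma.\tag{5.3}$$

**Lemma 5.2.** *Consider $h$-step controls with loss tending to zero. Suppose that $\int_Km^\gamma dz=o(\sqrt h)$ for every $\gamma\notin e$ and every compact $K\subset O$.*

1. *For each compact $K\subset O$, the masses $M_h^\pm(K\times[j,j+1])$ and $\Pi_h^\pm(K\times[j,j+1])$ are bounded uniformly in $j\in\mathbb Z$ and small $h$.*
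2. *Every sequence $h\to0$ has a subsequence along which, vaguely on $O\times\mathbb R$,*
$$\Pi_h^\pm\to\lambda(dz)\,\pi^\pm_z(dy),\qquad M_h^\pm\to\lambda(dz)\,\big(k_{s^\pm(z)}*\pi_z^\pm\big)(y)\,dy.$$
*For $\lambda$-a.e. $z\in O$, the pair $\pi_z$ is a layer for the parameters $s^\pm(z)$.*

**Proof.** For $\phi\in C_c(O)$ and $\psi\in C_c(\mathbb R)$, the occupation time formula gives
$$\frac1{\sqrt h}\sum_{\gamma\in A}\int\phi\;\psi\Big(\frac u{\sqrt h}\Big)(Du\cdot a^\gamma Du)\,m^\gamma dz=\int\psi(y)\Big(\int\phi\,d\lambda_u^{y\sqrt h}\Big)dy.$$
The terms with $\gamma\notin e$ tend to zero by hypothesis. Lemma 5.1 therefore gives the bound for $M_h^\pm$, and also
$$M_h^++M_h^-\to\lambda(dz)\,dy.\tag{5.4}$$

Let $K'\subset O$ be a compact neighborhood of $K$. Recall that $u$ is Lipschitz. By (5.1) there is a constant $R_0$ such that, with probability at least $1/2$, a step that starts in $K$ stays in $K'$ and changes $u/\sqrt h$ by at most $R_0$. Thus
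$$\Pi_h^\pm(K\times[j,j+1])\le C\,M_h^\pm\big(K'\times[j-R_0,\,j+1+R_0]\big),$$
which proves part 1. Pass to a subsequence along which $\Pi_h^\pm\to\Pi^\pm$ and $M_h^\pm\to M^\pm$.

Let $F$ be continuous with compact support in $K\times\mathbb R$, and split $\int F\,dM_h^\pm$ into steps. Steps that start outside $K'$ contribute only if they are long. Consider a step with action $\pm$ that starts at $z\in K'$, and put $y=u(z)/\sqrt h$. Since $Du$ is uniformly continuous,
$$\frac{u(X_{t_k+ht})-u(z)}{\sqrt h}-Du(z)\cdot\sigma^\pm(z)\,\frac{B_{t_k+ht}-B_{t_k}}{\sqrt h}\to0$$
in conditional probability, uniformly in $z$ and $t\in[0,1]$. The conditional mean over the step of $s^\pm F$ is therefore
$$s^\pm(z)\big(F(z,\cdot)*k_{s^\pm(z)}\big)(y)+o(1).$$
By (5.1) it is also at most $Ce^{-\kappa y^2}$ in absolute value. Part 1 allows us to pass to the limit, and we obtain
$$\int F\,dM^\pm=\int\big(F(z,\cdot)*k_{s^\pm(z)}\big)(y)\,\Pi^\pm(dz,dy).$$

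The kernels are positive and continuous. This formula and (5.4) thus give $\Pi^\pm(G\times I)\le C\lambda(G)$ for Borel $G\subset K$ and bounded intervals $I$, with $C$ depending on $K$ and $I$. So $\Pi^\pm$ can be disintegrated with respect to $\lambda$. Equation (5.4) then becomes (3.1) for $\lambda$-a.e. $z$. □

### 5.1. Proof of Proposition 4.3

For $\gamma\notin e$, the regret $\mu^\gamma$ is bounded away from zero on compact subsets $K$ of $O_e$. Hence $\int_Km^\gamma dz=O(h)$, and Lemma 5.2 applies.

Given any sequence $h\to0$, choose a subsequence that works for all pairs $e$. The integrands in (5.2) are nonnegative and continuous when $\phi\ge0$. Letting $\phi$ increase to $1$ on each $O_e$, we get
$$\liminf\nu_h(\mathbb R^d)\ge\sum_e\int_{\Sigma_e}\omega(z)\,\mathcal C(\pi_z)\,\lambda_e(dz)\ge\tfrac14\ell(\mathbb R^d),$$
by Lemma 3.1 and (5.3). This is the first assertion.

Now suppose that $\nu_h(\mathbb R^d)\to\frac14\ell(\mathbb R^d)$. By Lemma 3.1, $\pi_z$ has threshold $c_*(z)$ for $\lambda_e$-a.e. $z$. Fix a compact $K\subset O_e$ and a large $R$. We divide the steps counted in part 2 of Theorem 4.1 into three classes.

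Steps that use an action outside $e$ each have conditional expected regret at least $\kappa h$. They contribute $O(h)$ to the sum.

Next consider steps that use the wrong action in $e$ and start where $|u|>R\sqrt h$. With probability at least $1/2$, the sign of $u$ is unchanged and $|u|\ge R\sqrt h/2$ throughout the step. Each has conditional expected regret at least $\kappa Rh^{3/2}$. Since the loss is $O(h)$, they contribute at most $C\sqrt h/R$.

The remaining steps contribute at most
$$C\sqrt h\,\Big[\Pi_h^+\big(z\in K,\ -R\le y\le c_*(z)\big)+\Pi_h^-\big(z\in K,\ c_*(z)\le y\le R\big)\Big].$$
These two sets are compact. They are null for the limit measures, because $\pi_z^\pm$ have densities and threshold $c_*(z)$. The bracket therefore tends to zero. Since the original sequence and $R$ were arbitrary, the proof is complete. □

### 5.2. Proof of Proposition 4.4

At each grid time the shifted rule chooses an action with $H-q^\alpha\le C\sqrt h$. The functions $H-q^\alpha$ are Lipschitz, so the loss is $O(\sqrt h)$. An action outside $e$ can be in force on a compact subset of $O_e$ only during a long step. Hence (2.5) and Lemmas 5.1 and 5.2 apply.

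*The loss near the regular surfaces.* The measure $\Pi_h^+$ is supported in $\{y\ge c_e(z)\}$, and $\Pi_h^-$ in $\{y\le c_e(z)\}$. Every limiting layer $\pi_z$ therefore has threshold $c_e(z)$.

The last term in (5.2) comes only from long steps. A step that contributes to the first term with $y<-R$ is either long, or starts in a fixed compact subset of $O_e$ at a level $y\ge-\|c_e\|_\infty$. By (5.1) and part 1 of Lemma 5.2, these contributions tend to zero as $R\to\infty$, uniformly in small $h$. The second term is treated in the same way.

We may thus pass to the limit in (5.2). By Lemma 3.1 and (5.3), for $\phi\in C_c(O_e)$,
$$\int\phi\,d\nu_h\to\frac14\int_{\Sigma_e}\phi\,\Big(1+\frac{4(c_e-c_{*,e})^2}{s_e^++s_e^-}\Big)d\ell.\tag{5.5}$$
It remains to show that no further loss is incurred at junctions, at degenerate points or at infinity.

*The loss elsewhere.* Let $\mathcal O=\bigcup_eO_e$ and $S=\bigcup_e\operatorname{supp}c_e$. Fix distinct actions $\alpha,\beta$. Put $e=\{\alpha,\beta\}$, $u=q^\beta-q^\alpha$ and $Y=u(X)$. Let $\phi\in C_b^2$ be nonnegative and vanish near $S$.

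On the event $G_k=\{\alpha_{t_k}=\alpha,\ X_{t_k}\notin S\}$ we have $Y_{t_k}\le0$. By Tanaka's formula there is $\Xi\in\mathbb L^p$, depending on $\phi$, such that for $t\in[t_k,t_{k+1}]$,
$$E\big[1_{G_k}e^{-rt}\phi(X_t)(Y_t)_+\big]\le E\Big[1_{G_k}\int_{t_k}^{t_{k+1}}e^{-rs}\big(\tfrac12\phi(X_s)\,dL_s^0+\Xi(X_s)1_{\{Y_s>0\}}ds\big)\Big].$$
Integrate in $t$, sum in $k$ and divide by $h$. Steps that start in $S$ matter only if they are long, so
$$\frac1h\int\phi\,u_+\,m^\alpha dz\le\frac12\int\phi\,d\lambda_u^0+\int\Xi\,1_{\{u>0\}}m^\alpha dz+o(1).$$
The second term on the right tends to zero by (2.5), since $m_*^\alpha=0$ on $\{u>0\}$. The first tends to $\frac12\int\phi\,d\lambda_e$ by Lemma 5.1. As $\mu^\alpha\le C\sum_\beta(q^\beta-q^\alpha)_+$, we conclude that
$$\limsup_{h\to0}\frac1h\int\phi\,\mu^\alpha m^\alpha dz\le C\sum_{e\ni\alpha}\int\phi\,d\lambda_e,\tag{5.6}$$
with $C$ independent of $\phi$.

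By Lemma A.1, each $\lambda_e$ with $\alpha\in e$ is carried by the open set $\mathcal O\cup\{q^\alpha<H\}$. Given $\varepsilon>0$, choose a smooth $\chi$ with compact support in this set, such that $0\le\chi\le1$, $\chi=1$ near $S$, and
$$\sum_{e\ni\alpha}\int(1-\chi)\,d\lambda_e<\varepsilon.$$
Write $\chi=\chi_1+\chi_2$ with nonnegative $\chi_1\in C_c(\mathcal O)$ and $\chi_2\in C_c(\{q^\alpha<H\})$.

The action $\alpha$ is in force on $\operatorname{supp}\chi_2$ only during long steps. By (5.6) with $\phi=1-\chi$, the measure $h^{-1}\mu^\alpha m^\alpha dz$ therefore has mass at most $C\varepsilon+o(1)$ outside the compact set $\operatorname{supp}\chi_1\subset\mathcal O$. This holds for every $\alpha$. Together with (5.5), it proves the proposition. □

### 5.3. Proof of Theorem 4.2

By discrete time dynamic programming [3], $V^h$ is attained by a Borel feedback applied at the grid times. We consider only $h$-step controls of this form. By Girsanov's theorem, the law of $X$ under such a control is equivalent, on finite horizons, to the law $P_*$ of the optimal process. Thus (4.1) defines the same path functional under all these laws.

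We compute $D^2q^\alpha$ by the product rule from a fixed version of $D^3V$. It is then continuous in $\alpha$ and bounded by $\Xi=C(1+|D^3V|)$, which belongs to every $\mathbb L^p$. By (2.2), applied from each integer time $n$, the second moments of $\Lambda_{n+1}-\Lambda_n$ are bounded uniformly in $n$ and in the control.

Put
$$\rho_1(z,\alpha)=\big(Dq^\beta-Dq^\alpha\big)(z)\Big|_{\beta=\alpha^*(z)},\qquad\rho_2(z,\alpha)=\tfrac12\,a:\big(D^2q^\beta-D^2q^\alpha\big)(z)\Big|_{\beta=\alpha^*(z)}.$$
For an $\mathcal F_{t_k}$-measurable action $\alpha$ and $t\ge t_k$, Itô's formula gives
$$\mu^\alpha(X_t)=\mu^\alpha(X_{t_k})+\Lambda_t-\Lambda_{t_k}+\int_{t_k}^t\big[\rho_1(X_s,\alpha)\cdot dX_s+\rho_2(X_s,\alpha)\,ds\big].\tag{5.7}$$

Let $\rho(z,\alpha)$ be any Borel function that is continuous in $\alpha$, vanishes at $\alpha=\alpha^*(z)$, and is bounded by $C\Xi$. For a sequence of controlled processes $X$ and $A$-valued processes $\beta_t$, we claim that
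$$E\int_0^\infty e^{-rt}\mu^{\beta_t}(X_t)\,dt\to0\quad\Longrightarrow\quad E\int_0^\infty e^{-rt}|\rho(X_t,\beta_t)|\,dt\to0.\tag{5.8}$$
Indeed, by uniqueness of the optimal action, $\sup\{|\rho(z,\alpha)|:\mu^\alpha(z)\le\eta\}$ decreases to zero for a.e. $z$ as $\eta\downarrow0$. With (2.2), this handles the set where $\mu^{\beta_t}(X_t)\le\eta$. Its complement has discounted measure tending to zero, and is handled by the Cauchy–Schwarz inequality and (2.2) for $\Xi^2$.

*Monotonicity.* Work under $P_*$, with $h=2^{-n}$ and $\beta_t=\alpha^*(X_{t_k})$ on $[t_k,t_{k+1})$. Then $\mu^{\beta_t}(X_t)\le C|X_t-X_{t_k}|$. Sum (5.7), with $t=t_{k+1}$, over the steps between two dyadic times. The left side is nonnegative and $\mu^{\beta_{t_k}}(X_{t_k})=0$. The integrals tend to zero in probability by (5.8), applied to $|\rho_1|^2$ and $\rho_2$. Hence the continuous process $\Lambda$ is nondecreasing.

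*Absolute continuity.* We show that $t\mapsto E_*\Lambda_t$ is absolutely continuous. Let $\phi\in C_c^\infty$ be nonnegative. By (4.1) and the product rule, $E_*\int_0^t\phi(X_s)\,d\Lambda_s$ differs from $E_*(\phi H)(X_t)$ by an absolutely continuous function.

For large $p$, the operator $\mathcal L^{\alpha^*}$ with domain $W^{2,p}$ generates an analytic semigroup on $L^p$; see [20, Section 3.1], the bounded drift being a lower order perturbation. This is the transition semigroup of the optimal process. Since $W^{2,p}$ embeds in $C_b$, the function $E_*(\phi H)(X_t)$ is smooth for $t>0$. It is also continuous at zero. Letting $\phi$ increase to $1$ proves the assertion.

*Passage to the limit.* Consider $h$-step controls with loss tending to zero. For $s\in[t_k,t_{k+1})$ put $w_h(s)=h^{-1}\int_s^{t_{k+1}}e^{-rt}dt$. Then $0\le w_h(s)\le e^{-rs}$, and $w_h$ converges weakly to $\frac12e^{-rs}$. By (2.1), (5.7) and (5.8),
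$$\frac{V(x)-J(x,\alpha_\cdot)}h=\sum_kw_h(t_k)\,E\mu^{\alpha_{t_k}}(X_{t_k})+E\int_0^\infty w_h\,d\Lambda+o(1).\tag{5.9}$$

Apply (5.8) to $|\sigma^{-1}(b^\alpha-b^{\alpha^*})|^2$. It shows that on every finite horizon the relative entropy of the controlled law with respect to $P_*$ tends to zero, and hence so does the total variation distance. In view of the moment bound on $\Lambda$, we may replace $E$ by $E_*$ in the second term on the right of (5.9). By absolute continuity, that term converges to $\frac12E_*\int_0^\infty e^{-rt}d\Lambda_t$.

The first term on the right of (5.9) is nonnegative. It vanishes for the control that applies $\alpha^*$ at the grid times, whose loss is $O(\sqrt h)$. This control gives the upper bound on $V-V^h$. The optimal $h$-step control has no greater loss, so (5.9) applies to it and gives the matching lower bound. □

## Appendix

### A.1. Sets that carry no local time

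**Lemma A.1.** *Under Conditions 2.1 and 2.2, $\lambda_e$ gives no mass to $\{q^+=q^-=H\}\setminus O_e$.*

**Proof.** Write $u=u_e$. Formula (2.3) shows that if $w\in\mathbb W^{2,p}$ equals $u$ on an open set, then $\lambda_w^0=\lambda_u^0$ there. It also gives
$$\lambda_w^0(\mathbb R^d)\le\|w\|_\infty+E\int_0^\infty e^{-rt}|\mathcal L^{\alpha_t}w(X_t)|\,dt.\tag{A.1}$$
At a point of the set in question, either $Du=0$ or a third action is optimal.

First let $Z=\{u=0,\ Du=0\}$ and $\phi\in C_c^\infty$. By Hedberg's theorem [1, Theorem 9.1.3], a function in $W^{2,p}$ that vanishes with its gradient on a closed set $Z$ is a $W^{2,p}$ limit of functions in $C_c^\infty(Z^c)$. Approximate $\phi u$ in this way by $u_n$, and put $w_n=\phi u-u_n$. Then $w_n=u$ near each point of $Z$ in the interior of $\{\phi=1\}$. By (2.2), the right side of (A.1) tends to zero for $w=w_n$. Hence $\lambda_e(Z)=0$.

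Next suppose that a third action $\gamma$ is optimal at $z_0$, and put $u'=q^+-q^\gamma$. By part 3 of Condition 2.2, $Du$ and $Du'$ are uniformly independent on a ball $U$ around $z_0$. Let $\rho=(u^2+u'^2)^{1/2}$ and $\rho_\varepsilon=(\rho^2+\varepsilon^2)^{1/2}$.

As a function of $(u,u')$, $\rho_\varepsilon$ has gradient bounded by $1$, and a nonnegative Hessian with trace at least $1/\rho_\varepsilon$. For nonnegative $\phi\in C_c^\infty(U)$ it follows that
$$\mathcal L^\alpha(\phi\rho_\varepsilon)\ge\kappa\phi/\rho_\varepsilon-\Xi,$$
with $\Xi\in L^p$ independent of $\varepsilon\le1$. Applying Itô's formula and letting $\varepsilon\to0$, we obtain
$$E\int_0^\infty e^{-rt}(\phi/\rho)(X_t)\,dt<\infty.\tag{A.2}$$

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and put $w_\varepsilon=\phi\,u\,\chi(\rho^2/\varepsilon^2)$. Then $|w_\varepsilon|\le C\varepsilon$. For some $\Xi'\in L^p$,
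$$|\mathcal L^\alpha w_\varepsilon|\le(C/\rho+\Xi')\,1_{\{\rho\le2\varepsilon\}\cap\operatorname{supp}\phi}.$$
By (A.2) for a larger cutoff, (2.2) and dominated convergence, the right side of (A.1) tends to zero for $w=w_\varepsilon$. Thus $\lambda_e(U\cap\{\rho=0\})=0$. Countably many such sets cover the triple ties. □

### A.2. Proof of Lemma 3.1

*Densities.* By (3.1), the measures $\pi^\pm$ have bounded mass on unit intervals. If $g_s$ is the centered Gaussian density with variance $s$, then $\frac s2k_s''=g_s-\delta_0$. Differentiating (3.1) twice gives
$$\frac{\pi^+}{s^+}+\frac{\pi^-}{s^-}=\frac{g_{s^+}*\pi^+}{s^+}+\frac{g_{s^-}*\pi^-}{s^-}.$$
The right side is bounded, which proves part 1. From now on we identify $\pi^\pm$ with their densities.

Define a signed measure $Q$ by $\hat Q=\hat k^-/\hat k^+$. The function $\hat Q$ is positive and even, and differs from $s^+/s^-$ by a Schwartz function. So $Q$ is a point mass at zero plus an even Schwartz function, with
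$$\int Q(dt)=1,\qquad\int t^2\,Q(dt)=\tfrac12(s^--s^+).$$
Its convolution inverse $Q^{-1}$ has the same form. Convolution with $k^+$ is a bijection of the Schwartz space, so (3.1) gives
$$\pi^++Q*\pi^-=1,\qquad\pi^-+Q^{-1}*\pi^+=1.\tag{A.3}$$

*The cost identity.* Suppose that $\mathcal C(\pi)<\infty$, as is the case for a layer with a threshold. By Jensen's inequality, $\int y_-\pi^+dy$ and $\int y_+\pi^-dy$ are finite. The second equation in (A.3) then shows that
$$\varphi=\pi^--1_{(-\infty,0)}$$
satisfies $\int(1+|y|)|\varphi|\,dy<\infty$. Put
$$\beta=\int\varphi\,dy,\qquad I=\iint_{y<y'}\pi^+(y)\,\pi^-(y')\,dy\,dy'.$$
We claim that
$$\mathcal C(\pi)=\frac{s^++s^-}8+\frac{\beta^2}2+I.\tag{A.4}$$

First, since $k^-$ has mean zero and variance $s^-/2$,
$$\mathcal C(\pi)=\int y\,\big(k^-*\pi^--1_{(-\infty,0)}\big)\,dy=\int y\varphi\,dy+\frac{s^-}4.\tag{A.5}$$

Next define
$$N(w)=\int\big(1-\pi^-(y)\big)\pi^-(y+w)\,dy,\qquad I_t=\int_t^\infty N(w)\,dw.$$
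The double integral defining $I_t$ converges absolutely, with a bound $C(1+t^2)$. By (A.3), $I=\int I_t\,Q(dt)$. The key observation is that
$$N(-w)-N(w)=\int\big[\pi^-(y)-\pi^-(y+w)\big]dy=w.$$
Hence $\frac12(I_t+I_{-t})=I_0+t^2/4$. Because $Q$ is even,
$$I=I_0+\frac{s^--s^+}8.$$
Finally, expanding the product gives Hoeffding's formula:
$$I_0=\iint_{y<y'}\big(1_{\{y>0\}}-\varphi(y)\big)\big(1_{\{y'<0\}}+\varphi(y')\big)\,dy\,dy'=\int y\varphi\,dy-\frac{\beta^2}2.$$
The last two displays and (A.5) prove (A.4).

*Threshold layers.* If the layer has threshold $c$, then $I=0$. We show that $\beta=c-c_*$ by Wiener–Hopf factorization. Translating the layer by $c$ adds $c$ to $\beta$, so we may assume $c=0$.

Write $\hat Q=(s^+/s^-)\exp\hat j$, where $j$ is an even Schwartz function. Let $j_>$ and $j_<$ be its restrictions to the positive and negative half-lines, and let $\exp_*$ denote the convolution exponential. Convolving the first equation in (A.3) with $\exp_*(-j_>)$ gives
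$$\exp_*(-j_>)*\pi^++\frac{s^+}{s^-}\,\exp_*(j_<)*\pi^-=\text{constant}.$$
The two terms are bounded functions, supported in $[0,\infty)$ and $(-\infty,0]$ respectively. The second is therefore a multiple of $1_{(-\infty,0)}$. Thus $\pi^-=W*1_{(-\infty,0)}$, where $W$ is a multiple of $\exp_*(-j_<)$. Since $\varphi$ is integrable, $W$ has mass one, and
$$\beta=\int t\,W(dt)=-\int y\,j_<(y)\,dy=\frac12\int|y|\,j(y)\,dy.$$
Using $|y|=\frac1\pi\int_{\mathbb R}\xi^{-2}(1-\cos\xi y)\,d\xi$ and $\hat j(\xi)-\hat j(0)=\log\hat Q(\xi)$, we find
$$\beta=-\frac1\pi\int_0^\infty\frac{\log\hat k^-(\xi)-\log\hat k^+(\xi)}{\xi^2}\,d\xi=\Gamma\big(\sqrt{s^-}-\sqrt{s^+}\big)=-c_*.$$
Part 2 now follows from (A.4).

The inequality in part 3 also follows from (A.4), since $I\ge0$. Equality forces $I=0$ and $\beta=0$. As neither $\pi^+$ nor $\pi^-$ vanishes identically, $I=0$ means that the layer has some threshold $c$. Then $c-c_*=\beta=0$. □

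## References

[1] Adams, D. R. and Hedberg, L. I. (1996). *Function Spaces and Potential Theory.* Springer, Berlin.

[2] Barles, G. and Jakobsen, E. R. (2007). Error bounds for monotone approximation schemes for parabolic Hamilton–Jacobi–Bellman equations. *Math. Comp.* **76** 1861–1893.

[3] Bertsekas, D. P. and Shreve, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case.* Academic Press, New York.

[4] Borovkov, A. A. (1980). A limit distribution for an oscillating random walk. *Theory Probab. Appl.* **25** 649–657.

[5] Broadie, M., Glasserman, P. and Kou, S. (1997). A continuity correction for discrete barrier options. *Math. Finance* **7** 325–349.

[6] Chernoff, H. (1965). Sequential tests for the mean of a normal distribution IV (discrete case). *Ann. Math. Statist.* **36** 55–68.

[7] Dupuis, P. and Wang, H. (2005). On the convergence from discrete to continuous time in an optimal stopping problem. *Ann. Appl. Probab.* **15** 1339–1366.

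[8] Farahmand, A.-M. (2011). Action-gap phenomenon in reinforcement learning. *Advances in Neural Information Processing Systems* **24**.

[9] Gilbarg, D. and Trudinger, N. S. (1983). *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, Berlin.

[10] Gobet, E. and Menozzi, S. (2010). Stopped diffusion processes: boundary corrections and overshoot. *Stochastic Process. Appl.* **120** 130–162.

[11] Hoeffding, W. (1940). Masstabinvariante Korrelationstheorie. *Schr. Math. Inst. Univ. Berlin* **5** 181–233.

[12] Jakobsen, E. R., Picarelli, A. and Reisinger, C. (2019). Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems. *Electron. Commun. Probab.* **24**. arXiv:1901.01193.

[13] Kemperman, J. H. B. (1974). The oscillating random walk. *Stochastic Process. Appl.* **2** 1–29.

[14] Kim, D. and Krylov, N. V. (2007). Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others. *SIAM J. Math. Anal.* **39** 489–506.

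[15] Krylov, N. V. (1980). *Controlled Diffusion Processes.* Springer, New York.

[16] Krylov, N. V. (1987). *Nonlinear Elliptic and Parabolic Equations of the Second Order.* Reidel, Dordrecht.

[17] Krylov, N. V. (1999). Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. *Electron. J. Probab.* **4**, no. 2.

[18] Krylov, N. V. (2008). *Lectures on Elliptic and Parabolic Equations in Sobolev Spaces.* Amer. Math. Soc., Providence, RI.

[19] Lai, T. L., Yao, Y.-C. and AitSahlia, F. (2007). Corrected random walk approximations to free boundary problems in optimal stopping. *Adv. in Appl. Probab.* **39** 753–775.

[20] Lunardi, A. (1995). *Analytic Semigroups and Optimal Regularity in Parabolic Problems.* Birkhäuser, Basel.

[21] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

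[22] Rogers, L. C. G. (2001). The relaxed investor and parameter uncertainty. *Finance Stoch.* **5** 131–154.

[23] Siegmund, D. (1985). *Sequential Analysis: Tests and Confidence Intervals.* Springer, New York.
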